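\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Bary}{Bar}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sig}{\Sigma}
\newcommand{\Gam}{\Gamma}
\newcommand{\cA}{\mathcal A}
\title[A Short Proof of the Sharp Bounds for Toric Projectivization]
{A Short Proof of the Sharp Bounds for Toric Projectivization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In each dimension $n\ge3$, Bakhtary exhibited smooth complete fans
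$\Sig_n(a,b)$ of Picard number five whose projective simplicial
refinements of multiplicity at most $\mu$ need exactly
$\lceil\min(a,b)/\mu\rceil$ new rays. We give a short proof of this
theorem for the same fans. If its rays are inserted in a different order,
the optimal refinement is seen to arise by star subdivisions from the
normal fan of a deformed product of simplices, so it is projective. The
lower bound follows by adding two convexity inequalities on a unit square.
We also reprove the accompanying theorem on canonical projectivization,
replacing functorial principalization by a folding of the barycentric
subdivision onto one orthant.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A smooth complete fan can always be made projective by subdivision.
\citet{Bakhtary} showed that the number of rays this requires is
unbounded, even when the dimension and the combinatorial type are fixed,
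by computing it exactly on a family of Picard number five. Our purpose is
to simplify that computation. The main observation is that one star
subdivision of a fan in the family coincides with three star subdivisions
of the normal fan of a very simple polytope. In dimension three this
polytope is a combinatorial cube.

\subsection{Conventions and notation}
Fans are finite and consist of strongly convex rational cones in
$N_\RR$, where $N$ is a lattice of rank $n$ with dual $M$. We identify a
ray with its primitive generator and write $\langle u_1,\ldots,u_d\rangle$
for the cone generated by $u_1,\ldots,u_d$. If these are the rays of a
simplicial cone $\sigma$, its \emph{multiplicity} $\mult(\sigma)$ is the
number of lattice points in
\[
 \Pi_\sigma=\Bigl\{\sum_i a_iu_i:0\le a_i<1\Bigr\}.
\]
Equivalently, it is the absolute determinant of the $u_i$ in the lattice
$N\cap\RR\sigma$. Passing to a face cannot increase it, and \emph{smooth}
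means multiplicity one. A complete fan $\Sig$ is \emph{projective} if its
toric variety $X_\Sig$ is. The Picard number of a complete simplicial fan
is its number of rays minus $n$.

\begin{definition}\label{def:cost}
Let $\Sig$ be smooth and complete, and let $\mu\ge1$ be an integer.
A refinement of $\Sig$ is \emph{$\mu$-admissible} if it is projective and
simplicial and its cones have multiplicity at most $\mu$. We denote by
$R_\mu(\Sig)$ the least number of new rays in such a refinement. We denote
by $\ell_{\min}(\Sig)$ the least length of a sequence of ordinary blow-ups,
each along one orbit closure of codimension at least two, that makes
$X_\Sig$ projective.
\end{definition}

Such a blow-up preserves smoothness and creates one ray. Hence
$R_1\le\ell_{\min}$.

\subsection{Main results and context}
The main result is Theorem~1.2 of \citet{Bakhtary}.

\begin{theorem}[Sharp bounds]\label{thm:sharp}
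Let $n\ge3$. There are smooth complete $n$-dimensional fans $\Sig_n(a,b)$,
indexed by integers $a,b\ge1$, all of one combinatorial type, with $n+5$
rays and Picard number five, such that for all integers $\mu\ge1$
\[
 R_\mu(\Sig_n(a,b))=\left\lceil\frac{\min(a,b)}{\mu}\right\rceil,
 \qquad \ell_{\min}(\Sig_n(a,b))=\min(a,b).
\]
Ordinary blow-ups in codimension two realize both $R_1$ and $\ell_{\min}$.
The least Picard number of a smooth projective refinement is $5+\min(a,b)$.
\end{theorem}

We use the original fans. For $n=3$ they appear in the classification of
\citet[\S9]{Oda}, and \citet{Bonavero} and \citet{FujinoPayne} showed that
they are not projective. For $n>3$ they are canonical extensions, or
wedges, in the sense of \citet{Ewald}.

The original upper bound rests on three ingredients: a projectivity
criterion in terms of selected walls, a support function checked at
eighteen walls, and a lemma carrying refinements and blow-ups through a
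wedge. Proposition~\ref{prop:family} replaces all three and treats every
dimension at once. Its closest precedent is in \citet{Bonavero}, where
members of the family with $a=1$ are related to projective varieties by
elementary transformations.

From \citet[\S\S3--4]{Bakhtary} we keep the optimal chain of rays, the
symmetry exchanging $a$ and $b$, the slope estimate, and the restriction
to an invariant divisor. Each is proved below in a few lines. Our lower
bound uses the same four two-cones as the original one. By evaluating the
support function on a unit square, we reduce the original estimates to
the two lines of~\eqref{eq:square}.

The second result is Theorem~1.3 of \citet{Bakhtary}. It is independent
of the first.

\begin{theorem}[Canonical projectivization]\label{thm:canonical}
There is an algorithm that produces, from any complete fan $\Sig$ of
dimension $n\ge2$, a smooth projective refinement $\mathfrak P(\Sig)$,
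and that commutes with lattice isomorphisms. The birational toric morphism
$X_{\mathfrak P(\Sig)}\to X_\Sig$ is projective. For smooth $\Sig$ the
algorithm presents it as a sequence of ordinary blow-ups of smooth toric
varieties along smooth invariant centers, which may be disconnected, and
this sequence also commutes with lattice isomorphisms. All of this holds
over any field.
\end{theorem}

For smooth input, the original algorithm calls the functorial
principalization of \citet{Wlodarczyk}, as does the construction for
smooth varieties in \citet{BakhtaryGeneral}. Ours is a different algorithm
and uses only fans. Its ingredients are the wall arrangement
\citep[Lemma~6.9.2]{Danilov}, the subdivisions of
\citet[\S4]{DeConciniGaiffi}, and barycentric subdivision, a familiar way
to make toric constructions equivariant or functorial
\citep{AbramovichWang,AbramovichTemkin}. For singular input we use a
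variant of the labelled resolution in \citet[\S5.2]{Bakhtary}.

Section~\ref{sec:facts} lists the textbook facts we need.
Sections~\ref{sec:family} and~\ref{sec:sharp} contain the proof of
Theorem~\ref{thm:sharp}, and Section~\ref{sec:canonical} that of
Theorem~\ref{thm:canonical}.

\section{Support functions and subdivisions}\label{sec:facts}

Write $\Sig^*(p)$ for the star subdivision of $\Sig$ at a primitive vector
$p$. Suppose $\Sig$ is simplicial and $p$ is in the relative interior of
its cone $\tau$. Then each maximal cone containing $\tau$ is replaced by
the cones obtained by substituting $p$ for one ray of $\tau$. If $\Sig$ is
smooth and $p$ is the sum of the rays of $\tau$, this is the ordinary
blow-up of the orbit closure $V(\tau)$, whose codimension is $\dim\tau$.
We use the following facts from \citet{CLS}.

\begin{enumerate}
\item[(F1)] A complete fan is projective exactly when it is the normal fan
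of a rational polytope $P\subset M_\RR$ (\S\S6.1--6.2). The \emph{support
function} $h(x)=\min_{m\in P}m(x)$ then satisfies $h(x+y)\ge h(x)+h(y)$,
with equality if and only if some cone contains both $x$ and $y$.
\item[(F2)] A star subdivision induces a projective morphism
(Proposition~11.1.6). In particular, a star subdivision of a projective
fan is projective.
\item[(F3)] For a ray $w$ of $\Sig$, the cones containing $w$ project to a
fan $\Sig/w$ for the lattice $N/\ZZ w$. Its toric variety is the closed
subvariety $V(w)\subset X_\Sig$ (Proposition~3.2.7).
\end{enumerate}

\section{The family and a projective subdivision}\label{sec:family}

\subsection{One list of cones for all dimensions}
Fix $k,k'\ge1$ and put $n=1+k+k'$. Let $N$ have a basis consisting of a
vector $e$, a set $W_6$ of $k$ vectors, and a set $W_7$ of $k'$ vectors.
Write
\[
 (x,y,z)=xe+y\sum_{w\in W_6}w+z\sum_{w\in W_7}w.
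\]
For integers $a,b\ge1$, put $v_0=(-1,0,0)$ and
\begin{align*}
 v_1&=(-1,b,0),&v_2&=(0,-1,0),&v_3&=(1,-1,0),&v_4&=(-1,0,-1),\\
 v_5&=(0,0,-1),&v_6&=(0,1,0),&v_7&=(0,0,1),&v_8&=(1,0,a).
\end{align*}

We describe $n$-dimensional cones by triples of these vectors, and
abbreviate a triple by its indices. For $n=3$, a triple stands for the
cone it generates. In general, it stands for all cones whose generators
are obtained as follows: for $i=6$ and for $i=7$, replace $v_i$ by the set
$W_i$ if $v_i$ is in the triple, and otherwise adjoin all but one element
of $W_i$. Triples then obey the same two rules in every dimension.

\smallskip\noindent
\emph{Determinants. Up to sign, each cone of a triple has the $3\times3$
determinant of that triple.}
Indeed, if $v_i$ is in the triple, we may exchange one element of $W_i$
for $v_i$ without changing the determinant. We are left with the triple
and all but one element of each $W_i$. The latter elements complete
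$(1,0,0),(0,1,0),(0,0,1)$ to a basis of $N$.

\smallskip\noindent
\emph{Subdivision. In a fan given by triples, let $u\notin\{v_6,v_7\}$ and
$v$ be two members of a triple. Star subdivision at a positive combination
$p$ of $u$ and $v$ replaces each triple $\{u,v,u'\}$ by $\{p,v,u'\}$ and
$\{u,p,u'\}$, and keeps the other triples.}
This is clear unless $v=v_i$ with $i\in\{6,7\}$. In that case $p$ is in the
relative interior of $\langle u,W_i\rangle$, which is a face of exactly
those cones whose triples contain $u$ and $v$. Substituting $p$ for $u$
gives the first new triple, and substituting it for an element of $W_i$
gives the second.

\smallskip
Let $\Sig=\Sig_{k,k'}(a,b)$ consist of the cones
\begin{equation}\label{eq:cones}
 124,\ 127,\qquad
 146,\ 167,\ 234,\ 237,\ 345,\ 456,\ 358,\ 378,\ 568,\ 678
\end{equation}
and their faces. We prove Theorem~\ref{thm:sharp} for every choice of
$k,k'$. The fan $\Sig_n(a,b)$ of \citet{Bakhtary} is $\Sig_{n-2,1}(a,b)$.

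Negating $e$ and exchanging $W_6$ with $W_7$ sends $(x,y,z)$ to $(-x,z,y)$.
This exchanges $a$ with $b$ and acts on the indices $1,\ldots,8$ by
$(1\,8)(2\,5)(3\,4)(6\,7)$, which preserves~\eqref{eq:cones}. We obtain an
isomorphism
\begin{equation}\label{eq:symmetry}
 \Sig_{k,k'}(a,b)\cong\Sig_{k',k}(b,a).
\end{equation}

\subsection{A deformed product of simplices}
\begin{proposition}\label{prop:family}
The collection $\Sig$ is a smooth complete fan with $n+5$ rays, and
$\Sig^*(v_0)$ is projective.
\end{proposition}
\begin{proof}
For $m\in M_\RR$ put $\xi=m(e)$, $\eta=m(v_6)$, and $\zeta=m(v_7)$.
Consider the polytope
\[
 m(w)\ge0\quad(w\in W_6\cup W_7),\qquad
 \zeta\le1,\qquad -a\zeta\le\xi\le1,\qquad \eta\le\xi+a+1.
\]
Its $W_7$-coordinates range over a simplex. Once they are fixed, $\xi$
ranges over an interval of positive length. Once $\xi$ is also fixed, the
$W_6$-coordinates range over a simplex of size $\xi+a+1\ge1$. The polytope
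is therefore combinatorially a product of three simplices, with
corresponding groups of inner facet normals
\[
 \{v_5\}\cup W_7,\qquad \{v_0,v_8\},\qquad \{v_3\}\cup W_6.
\]
A maximal cone of its normal fan omits one vector from each group. This
fan is thus given by
\[
 035,\ 037,\ 056,\ 067,\qquad 358,\ 378,\ 568,\ 678.
\]
Perform three star subdivisions, in the order shown:
\begin{alignat*}{2}
 v_4&=v_0+v_5:\qquad&035,\ 056&\longmapsto034,\ 345,\ 046,\ 456,\\
 v_2&=v_0+v_3:\qquad&034,\ 037&\longmapsto024,\ 234,\ 027,\ 237,\\
 v_1&=v_0+bv_6:\qquad&046,\ 067&\longmapsto014,\ 146,\ 017,\ 167.
\end{alignat*}
The resulting fan $\Gam$ is projective by (F1) and (F2). It consists of
$014,024,017,027$ and the last ten triples of~\eqref{eq:cones}.

Now $v_0=v_1+bv_2$. So $\Gam$ is obtained from $\Sig$ by cutting the
relative interior of each cone $\langle v_1,v_2,F\rangle$, where $F$ lists
the other generators, into those of $\langle v_0,v_1,F\rangle$,
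$\langle v_0,F\rangle$, and $\langle v_0,v_2,F\rangle$. It follows that the
relative interiors of the cones of $\Sig$ partition $N_\RR$. Hence $\Sig$
is a complete fan, and $\Gam=\Sig^*(v_0)$.

All twelve triples in~\eqref{eq:cones} have determinant $\pm1$, so $\Sig$
is smooth. Its rays are $v_1,\ldots,v_5,v_8$ and the $n-1$ elements of
$W_6\cup W_7$.
\end{proof}

\section{The sharp bounds}\label{sec:sharp}

\subsection{A unit square and the lower bound}
We first recall the slope estimate of \citet[Lemma~3.1]{Bakhtary}, with its
proof.

\begin{lemma}\label{lem:slope}
Suppose $r$ interior rays cut a smooth two-cone $\langle u,v\rangle$ into
cones of multiplicity at most $\mu$. If $t\ge\mu r$, then $u+tv$ and $v$
lie in a common cone.
\end{lemma}
\begin{proof}
Call $d/c$ the slope of $cu+dv$. Consecutive rays $cu+dv$ and $c'u+d'v$
other than $v$ have $c,c'\ge1$, so their slopes differ by
$|cd'-c'd|/(cc')\le\mu$. Since $u$ has slope zero, the ray next to $v$ has
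slope at most $\mu r$.
\end{proof}

\begin{proposition}\label{prop:lower}
If a $\mu$-admissible refinement $\Phi$ of $\Sig$ has $r$ new rays, then
$\mu r\ge\min(a,b)$.
\end{proposition}
\begin{proof}
\emph{Dimension three.}
Let $h$ be a support function for $\Phi$ as in (F1). We claim that
\begin{equation}\label{eq:claim}
 \mu r<b\quad\Longrightarrow\quad h(v_2)+h(v_6)>h(v_5)+h(v_7).
\end{equation}
This suffices: by the symmetry~\eqref{eq:symmetry}, $\mu r<a$ then implies
the opposite inequality.

Let $r_1$ and $r_2$ be the numbers of new rays in
$\langle v_1,v_2\rangle$ and $\langle v_4,v_6\rangle$, and put
$t=\mu r_2$. If $\mu r<b$, then $b-1-t\ge\mu r_1$. Consider
\[
 p=v_1+(b-1-t)v_2=(-1,t+1,0),\qquad q=v_4+tv_6=(-1,t,-1).
\]
These are opposite corners of a unit square, whose other corners are
$p+v_2=q+v_7$ and $q+v_6=p+v_5$. By Lemma~\ref{lem:slope}, $p$ shares a
cone of $\Phi$ with $v_2$, and $q$ shares one with $v_6$. Therefore
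\begin{equation}\label{eq:square}
\begin{aligned}
 h(p)+h(v_2)&=h(q+v_7)>h(q)+h(v_7),\\
 h(q)+h(v_6)&=h(p+v_5)\ge h(p)+h(v_5).
\end{aligned}
\end{equation}
The first inequality is strict because every cone of $\Sig$ containing $q$
contains $v_4$, and none contains both $v_4$ and $v_7$. Adding the two
lines proves~\eqref{eq:claim}.

\smallskip\noindent
\emph{Higher dimensions.}
We use induction on $n$. By~\eqref{eq:symmetry} we may assume $k\ge2$.
Choose $w\in W_6$. The definition of the cones of a triple gives
$\Sig/w=\Sig_{k-1,k'}(a,b)$, and by (F3) the fan $\Phi/w$ is a projective
simplicial refinement of it. Each ray of $\Phi/w$ is the image of a
two-cone $\langle w,u\rangle$ of $\Phi$. If $u$ is a ray of $\Sig$, this
two-cone belongs to the simplicial fan $\Sig$, and its image is a ray of
$\Sig/w$. So $\Phi/w$ has at most $r$ new rays. Finally,
$|\det(w,u_2,\ldots,u_n)|$ is the absolute determinant of the images of
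$u_2,\ldots,u_n$ in $N/\ZZ w$, and making those images primitive cannot
increase it. Thus $\Phi/w$ is $\mu$-admissible, and the induction
hypothesis applies.
\end{proof}

\subsection{Attainment by reordering}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Proposition~\ref{prop:family}, $\Sig$ is smooth and complete with $n+5$
rays, so its Picard number is five. The list~\eqref{eq:cones} does not
depend on $a,b$. By~\eqref{eq:symmetry} we may assume $b\le a$.
Proposition~\ref{prop:lower} then gives
$R_\mu(\Sig)\ge L:=\lceil b/\mu\rceil$.

Choose integers $0=t_0<t_1<\cdots<t_L=b$ with $t_j-t_{j-1}\le\mu$, and
consider the primitive vectors $s_j=v_1+t_jv_2$. Thus $s_0=v_1$ and
$s_L=v_0$. Star subdivision at $s_1,\ldots,s_L$ gives the same fan $\Phi$
in any order: each maximal cone $\langle v_1,v_2,F\rangle$ is cut into
\[
 \langle s_{j-1},s_j,F\rangle\quad(1\le j\le L)
 \qquad\text{and}\qquad\langle s_L,v_2,F\rangle,
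\]
of multiplicities $t_j-t_{j-1}$ and $1$, and the other maximal cones are
unchanged.

Inserting $s_L$ first exhibits $\Phi$ as an iterated star subdivision of
$\Sig^*(v_0)$. So $\Phi$ is projective by Proposition~\ref{prop:family}
and (F2), and $R_\mu(\Sig)=L$.

For $\mu=1$, insert the rays in the order $s_1,\ldots,s_b$ instead. Since
$s_j=s_{j-1}+v_2$, each step is an ordinary blow-up in codimension two.
Hence $b=R_1(\Sig)\le\ell_{\min}(\Sig)\le b$. The last assertion follows
because a smooth refinement with $r$ new rays has Picard number $5+r$.
\end{proof}

\section{Canonical projectivization}\label{sec:canonical}

\subsection{Folding onto an orthant}
Now let $\Sig$ be any complete fan. Call a finite set of primitive vectors
a \emph{batch} if no cone contains two of them. The star subdivisions at
the members of a batch alter disjoint sets of cones, so they can be made
simultaneously. If the fan is smooth and each member is the sum of the
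rays of a cone, the result is the ordinary blow-up of a disjoint union of
orbit closures.

For a nonzero cone $\tau\in\Sig$, let $\hat\tau$ be the primitive vector
in the direction of the sum of its rays. The \emph{barycentric
subdivision} $\Bary(\Sig)$ has a maximal cone
$\langle\hat\tau_1,\ldots,\hat\tau_n\rangle$ for each flag
$\tau_1\subset\cdots\subset\tau_n$ with $\dim\tau_d=d$. It arises by
subdividing at $\{\hat\tau:\dim\tau=d\}$ for $d=n,\ldots,2$. Each of these
sets is a batch when it is used. Indeed, the original $d$-cones are then
still intact, and the original rays of any current cone span an original
cone of dimension at most $d$. For smooth $\Sig$, all these steps are
ordinary blow-ups.

Define the \emph{folding map}
\[
 \pi\colon N_\RR\longrightarrow\RR^n_{\ge0},\qquad
 \pi(\hat\tau)=e_{\dim\tau},
\]
by linear extension on the cones of $\Bary(\Sig)$, where $e_1,\ldots,e_n$
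is the standard basis. On each maximal cone $\sigma$ it agrees with a
linear isomorphism $\pi_\sigma$ taking $\sigma$ onto the orthant. For
smooth $\Sig$, every $\pi_\sigma$ is a lattice isomorphism. The map $\pi$
is intrinsic to $\Sig$, so choices made in the coordinates of its target
are intrinsic too.

The next lemma is the sign-adaptation of \citet[\S4]{DeConciniGaiffi},
with the weights used in \citet[Proposition~2.3]{Bakhtary}.

\begin{lemma}\label{lem:adapt}
From a finite set $A$ of integral linear forms on $\ZZ^n$ one can compute
a sequence of ordinary codimension-two blow-ups of the orthant, after
which no form in $A$ takes both signs on a cone.
\end{lemma}
\begin{proof}
Further subdivision preserves the conclusion for a given form, so we treat
the forms $m\in A$ one at a time, in lexicographic order. Call a two-cone
$\langle u,v\rangle$ \emph{bad}, of weight $m(u)-m(v)$, if $m(u)>0>m(v)$.
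Among the bad cones of greatest weight, take the one for which $u+v$ is
lexicographically least, and subdivide at $u+v$.

Let $\langle u+v,w\rangle$ be a new bad cone. If $m(w)<0$, its weight is
less than that of the old bad cone $\langle u,w\rangle$. If $m(w)>0$, its
weight is less than that of the old bad cone $\langle w,v\rangle$. Each
step thus removes a bad cone of greatest weight and creates only lighter
ones. Since weights are positive integers, the process stops with no bad
cone. Any two rays of a simplicial cone span a face, so $m$ then has one
sign on every cone.
\end{proof}

\subsection{The algorithm}
\begin{proof}[Proof of Theorem~\ref{thm:canonical}]
Let $S\subset M$ be the finite set of all primitive forms that vanish on
some $(n-1)$-cone of $\Sig$. Their kernels cut out a fan $\cA$. It refines
$\Sig$, since each maximal cone of $\Sig$ is an intersection of
half-spaces bounded by these kernels. It is projective, being the normal
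fan of $\sum_{m\in S}[0,m]$.

\smallskip\noindent
\emph{Smooth input.}
Apply Lemma~\ref{lem:adapt} to the set of forms $m\circ\pi_\sigma^{-1}$,
where $m\in S$ and $\sigma$ is a maximal cone of $\Bary(\Sig)$. Let
$p_1,\ldots,p_r$ be the vectors it inserts. Pass from $\Sig$ to
$\Bary(\Sig)$, and then subdivide successively at
$\pi^{-1}(p_1),\ldots,\pi^{-1}(p_r)$. Each $\sigma$ contains exactly one
point of $\pi^{-1}(p_j)$. These sets are therefore batches, and at every
stage $\pi_\sigma$ identifies the subdivision of $\sigma$ with that of the
orthant. So each of these steps is an ordinary blow-up along a smooth
invariant center of codimension two.

Let $\mathfrak P(\Sig)$ be the final fan. No $m\in S$ takes both signs on
one of its cones, so it refines $\cA$. The composite
$X_{\mathfrak P(\Sig)}\to X_\cA\to X_\Sig$ is projective by (F2), and the
second map is separated. Hence the first map is projective
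\citep[Proposition~5.5.5]{EGA}. Since $X_\cA$ is projective, so is
$X_{\mathfrak P(\Sig)}$.

\smallskip\noindent
\emph{Singular input.}
Start from the projective simplicial fan $\Bary(\cA)$, and let $\pi$ be
the folding map of $\cA$. While the current fan is not smooth, consider
the nonzero lattice points in the sets $\Pi_\sigma$, for $\sigma$ a
current maximal cone. Subdivide at all those whose image under $\pi$ is
lexicographically least. They are primitive, because division by an
integer greater than one would lower the image. They form a batch, because
$\pi$ is injective on every cone.

If a maximal cone $\sigma=\langle u_1,\ldots,u_n\rangle$ contains a chosen
point $p=\sum_i a_iu_i$, then all $a_i<1$, since the nonzero coefficients
depend only on the smallest cone containing $p$. So $\sigma$ is replaced
by at most $n$ cones, of multiplicities $a_i\mult(\sigma)<\mult(\sigma)$.
The positive integer $\sum_\sigma(n+1)^{\mult(\sigma)}$ therefore
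decreases, and the process ends with a smooth fan $\mathfrak P(\Sig)$.
This fan is projective by (F2). Its morphism to the separated variety
$X_\Sig$ is then projective as well.

\smallskip
In both cases every step is determined by the fan and its lattice. The
whole sequence therefore commutes with lattice isomorphisms and does not
depend on the ground field.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Abramovich and Temkin(2019)]{AbramovichTemkin}
D.~Abramovich and M.~Temkin, Functorial factorization of birational maps
for qe schemes in characteristic~0, \emph{Algebra Number Theory}
\textbf{13} (2019); arXiv:1606.08414.

\bibitem[Abramovich and Wang(1997)]{AbramovichWang}
D.~Abramovich and J.~Wang, Equivariant resolution of singularities in
characteristic~0, \emph{Math. Res. Lett.} \textbf{4} (1997), 427--433.

\bibitem[Bakhtary(2026a)]{Bakhtary}
P.~Bakhtary, Sharp bounds and canonical blow-ups for toric
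projectivization, arXiv:2605.25013.

\bibitem[Bakhtary(2026b)]{BakhtaryGeneral}
P.~Bakhtary, Canonical projectivization of algebraic varieties,
arXiv:2611.04314.

\bibitem[Bonavero(2000)]{Bonavero}
L.~Bonavero, Sur des vari\'et\'es toriques non projectives,
\emph{Bull. Soc. Math. France} \textbf{128} (2000); arXiv:math/9906014.

\bibitem[Cox et~al.(2011)]{CLS}
D.~A. Cox, J.~B. Little, and H.~K. Schenck, \emph{Toric Varieties},
Graduate Studies in Mathematics 124, American Mathematical Society, 2011.

\bibitem[Danilov(1978)]{Danilov}
V.~I. Danilov, The geometry of toric varieties,
\emph{Uspekhi Mat. Nauk} \textbf{33} (1978), no.~2, 85--134.

\bibitem[De~Concini and Gaiffi(2018)]{DeConciniGaiffi}
C.~De~Concini and G.~Gaiffi, Projective wonderful models for toric
arrangements, \emph{Adv. Math.} \textbf{327} (2018); arXiv:1608.08746.

\bibitem[Ewald(1986)]{Ewald}
G.~Ewald, Spherical complexes and nonprojective toric varieties,
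\emph{Discrete Comput. Geom.} \textbf{1} (1986), 115--122.

\bibitem[Fujino and Payne(2005)]{FujinoPayne}
O.~Fujino and S.~Payne, Smooth complete toric threefolds with no
nontrivial nef line bundles, \emph{Proc. Japan Acad. Ser. A}
\textbf{81} (2005), 174--179.

\bibitem[Grothendieck(1961)]{EGA}
A.~Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique II,
\emph{Publ. Math. IH\'ES} \textbf{8} (1961).

\bibitem[Oda(1978)]{Oda}
T.~Oda, \emph{Torus Embeddings and Applications} (based on joint work with
K.~Miyake), Tata Institute of Fundamental Research, 1978.

\bibitem[W{\l}odarczyk(2005)]{Wlodarczyk}
J.~W{\l}odarczyk, Simple Hironaka resolution in characteristic zero,
\emph{J. Amer. Math. Soc.} \textbf{18} (2005), 779--822.

\end{thebibliography}
\end{document}
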